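# One Prior for Countably Many Problems: The Reach and the Price of AGM Conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baltag, Gierasimczuk and Smets proved that, given countably many observables, each solvable inductive problem is solved by AGM conditioning on some prior. We prove that one prior solves any countable family of solvable problems simultaneously. This holds with arbitrarily many observables on a class of spaces that includes all second-countable and all metrizable spaces. In ZFC, the statement fails for ℵ₁ problems, and on unrestricted spaces it fails for a single problem with ℵ₁ observables. We also determine the cost in mind changes. For one problem, conditioning attains every attainable ordinal bound. For a natural sequence of problems, its optimal cost on the first n is exactly 2ⁿ⁺¹ − n − 2, while a non-AGM agent needs only n.

## 1. Setting and previous results

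An *epistemic space* is a set S of states with a family 𝒪 of subsets, called *observables*. We do not assume that 𝒪 is countable. We always include the trivial observable S.

For a finite sequence σ of observables, let [σ] be its intersection, with [∅] = S. If [σ] ≠ ∅, then σ is a *data sequence* and [σ] is an *information state*. The information states form a base for a topology on S. A *stream for s* is an infinite sequence of observables whose initial segments give a neighbourhood base at s. We assume that every state has a stream, that is, that S is first countable. Every σ with s ∈ [σ] then extends to a stream for s.

A *question* (or *problem*) Q is a partition of S into *answers*, and Q(s) is the answer containing s. A *learner* c maps data sequences to Q ∪ {?}. It *solves* Q if, for each s, it is eventually equal to Q(s) on every stream for s.

An *agent* assigns to each data sequence a proper filter of believed subsets of S. For each question it induces a learner, which outputs the believed answer if there is one and "?" otherwise. The agent is *standard* if its filters are principal. It *accepts its data* if it always believes [σ].

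A *prior* is a total preorder ≤ on S, where smaller means more plausible. Its *AGM agent* believes P on the information state E if and only if

$$\exists s\in E\ \ \forall t\in E\ \ (t\le s\Rightarrow t\in P).$$

We call such an s a *witness*, and we identify a prior with its agent.

A *retraction* is a step from an answer to another answer or to "?". *Mind changes* are the changes that remain after all "?" are deleted. There are never more mind changes than retractions.

**Previous results.** To my knowledge, the strongest universality theorem in this setting is the following.

> **Theorem (Baltag, Gierasimczuk and Smets [1, Theorem 3]).** If 𝒪 is countable, then for every solvable question there is a prior that solves it.

Earlier universality results, in other paradigms, are due to Kelly, Schulte and Hendricks [10] and to Martin and Osherson [12]. The paper [2] treats identification of the state in countable spaces, and Baccini et al. [3] characterize the successful priors on finite spaces. Genin and Kelly [8] relate belief revision to simplicity and to reversals of opinion. For unrestricted learners, optimal ordinal mind-change bounds were characterized by Luo and Schulte [11] and de Brecht [6].

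## 2. New results

A *grading* of S is a map r into a linear order such that every set {r ≥ l} is open. Its *levels* are its nonempty fibres. The partitions into levels are the "linearly separated" questions of [1].

**Definition.** S is *graded* if there are gradings r₀, r₁, … and, for each s, an open neighbourhood base g₀(s), g₁(s), …, such that each map gₙ is constant on the levels of rₙ.

This class contains all second-countable spaces, all metrizable spaces, all quasi-developable spaces, the Sorgenfrey line and ω₁ (see §3.1).

**Theorem A (simultaneous universality).** *Let S be graded, with any number of observables, and let Q₀, Q₁, … be solvable questions. Then one prior solves all the Qᵢ.*

The theorem of [1] is the case of one question and countable 𝒪. Even for countable 𝒪, one cannot obtain Theorem A by passing to a common refinement. On Cantor space, each question "what is the i-th bit?" is solvable. Their common refinement has uncountably many answers, so it is not solvable.

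**Corollary.** *Let 𝒪 = {O₀, O₁, …}.*

1. *If S is countable, one prior solves every solvable question.*
2. *For arbitrary S, there is a lower semicomputable function ρ: S → ℝ whose induced prior solves every computably solvable question.*

Here a computable solver reads indices of observables and converges to the number of the true answer, under some injective numbering of the answers. Part 2 is a qualitative analogue of Solomonoff's universal prior [13]. As there, the resulting agent is not claimed to be computable.

**Theorem B (sharpness).**

1. *There is a compact metrizable space with countably many observables, and a family of 2^ℵ₀ binary questions on it, with the following properties. One standard agent that accepts its data solves all the questions. No prior solves uncountably many of them.*
2. *There is a space with ℵ₁ observables, only countably many true at each state, and a solvable question on it that no prior solves.*
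3. *There is a space in which a standard agent, accepting its data and depending only on the information state, identifies the true state in the limit, but no prior does.*

Thus countability of the family in Theorem A is optimal, and the hypothesis on the space cannot be omitted. We do not claim that gradedness is necessary for universality.

A *counter* for a learner c is an ordinal-valued map o on data sequences with o(στ) ≤ o(σ), where the inequality is strict whenever c(σ) and c(στ) are distinct answers. This expresses an ordinal mind-change bound in the sense of Freivalds and Smith [7]. Also let m_c(s) ∈ ℕ ∪ {∞} be the supremum of the number of mind changes of c over all streams for s.

**Theorem C (the cost for one question).**

1. *On any epistemic space, suppose that some solver of Q has a counter. Then some prior solves Q with a counter that is pointwise at most every counter of every solver of Q.*
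2. *If S is metrizable and c solves Q, there is κ: S → ℕ with κ ≤ m_c whose induced prior solves Q with at most κ(s) retractions on every stream for s.*
3. *Part 2 fails for a countable, second-countable space, even if arbitrary priors are allowed.*

Part 1 uses the rank argument of [11, 6]; the addition is that a prior attains the bound. Part 2 is a state-by-state comparison in the spirit of Kelly's efficiency theorems [9].

Finally, let **P** be the space of valuations of atoms pᵢⱼ (i, j ≥ 1) in which only finitely many atoms are true. Its observables are the sets defined by propositional formulas. Its *i-th law* says "pᵢⱼ is false for all j". Let Qᵢ ask whether this law holds.

**Theorem D (the exact cost for many questions).** *On* **P**:

1. *One prior solves all the Qᵢ and, for every n, makes at most 2ⁿ⁺¹ − n − 2 retractions in total on Q₁, …, Qₙ.*
2. *For every prior that solves all the Qᵢ and every n, some data sequence forces at least 2ⁿ⁺¹ − n − 2 mind changes in total on Q₁, …, Qₙ.*
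3. *Some standard agent solves all the Qᵢ with at most one mind change on each. Some agent solves them all with at most n²(n+2) retractions in total on Q₁, …, Qₙ, for every n. Both agents accept their data.*

So the cost of conditioning is exponential whether or not suspensions of judgement are counted.

## 3. Simultaneous universality

We repeatedly use the following sufficient condition for a prior to solve Q:

$$\text{each } s \text{ has a neighbourhood } U \text{ with } \{t\in U: t\le s\}\subseteq Q(s). \tag{$*$}$$

Indeed, s is then a witness for Q(s) on every information state E with s ∈ E ⊆ U.

### 3.1 Gradings

A space is *quasi-developable* if it has families 𝒢₀, 𝒢₁, … of open sets with the following property. Whenever U is a neighbourhood of s, there is n such that some member of 𝒢ₙ contains s and all such members lie in U. For a countable base {Bₙ}, take 𝒢ₙ = {Bₙ}. For a metric space, take all open balls of radius 2⁻ⁿ.

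These spaces are graded. Well-order 𝒢ₙ and append S at the end. Let gₙ(s) be the first member containing s, and let rₙ(s) be its position, with the order of positions reversed. Then {rₙ ≥ l} is the union of the members up to position l, so it is open.

A first-countable space with an injective grading is also graded. This covers the Sorgenfrey line, with the usual order, and ω₁, with the reverse order.

The indicator function of an open set is a grading. Products below are ordered lexicographically.

**Lemma 1.** *A finite product of gradings is a grading. If r is a grading and V_l is open for each l, then s ↦ (r(s), 1[s ∈ V_{r(s)}]) is a grading.*

*Proof.* The set {r > a} is a union of open sets, and

$$\{(r,q)\ge(a,b)\}=\{r>a\}\cup(\{r\ge a\}\cap\{q\ge b\}).$$

For the second assertion, replace {q ≥ b} by V_a if b = 1 and by S if b = 0. ∎

**Lemma 2.** *Given gradings q₀, q₁, …, let ≤ compare the sequences (qⱼ(s))ⱼ lexicographically. For all s and k there is a neighbourhood U of s such that t ∈ U and t ≤ s imply qⱼ(t) = qⱼ(s) for all j ≤ k.*

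*Proof.* Take U = ⋂_{j≤k} {qⱼ ≥ qⱼ(s)}. If the sequence of t ∈ U first differs from that of s at some j ≤ k, then qⱼ(t) > qⱼ(s), so t > s. ∎

### 3.2 From a learner to countably many gradings

Let c solve Q. Following Blum and Blum [4], call σ *locking for s* if s ∈ [σ] and c(στ) = c(σ) whenever s ∈ [τ]. In that case c(σ) = Q(s). Put

$$V_\sigma=\bigcup\{[\sigma\tau]: c(\sigma\tau)\ne c(\sigma)\}.$$

This set is open, and σ is locking for s exactly when s ∈ [σ] ∖ V_σ.

The proof in [1] uses the fact that there are only countably many data sequences. We replace this by countably many rules for selecting a sequence, each constant on the levels of a grading.

**Lemma 3.** *If S is graded and c solves Q, then every state has a locking sequence. Moreover, there is a countable family of gradings such that, for each s, the level of s in one of them is contained in Q(s).*

*Proof.* Let σ be a data sequence and let G, H be nonempty open sets. Call τ *suitable for (σ, G, H)* if

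- H ⊆ [στ] ⊆ G, and
- c(στ′) ≠ c(σ) for some initial segment τ′ of τ.

Fix a suitable sequence τ(σ, G, H) whenever one exists. Otherwise let τ(σ, G, H) be empty.

For each finite sequence p of pairs of natural numbers, define h_p(s) recursively:

$$h_\emptyset(s)=\emptyset,\qquad h_{p^\frown(m,n)}(s)=h_p(s)^\frown\tau\big(h_p(s),g_m(s),g_n(s)\big).$$

By induction, s ∈ [h_p(s)]. Let R_p be the product of the gradings rⱼ with j occurring in p; it is constant if p is empty. The sequence h_p(s) depends only on the sets gⱼ(s) for these j. Hence h_p is constant on the levels of R_p.

*For each s, some h_p(s) is locking for s.* Suppose not. We construct p₀ = ∅, p₁, p₂, … as follows. Given pₘ, put σ = h_{pₘ}(s). Since σ is not locking, there is τ′ with s ∈ [τ′] and c(στ′) ≠ c(σ). Extend τ′ to τ with s ∈ [στ] ⊆ gₘ(s), and choose n with gₙ(s) ⊆ [στ]. Then τ is suitable for (σ, gₘ(s), gₙ(s)), so the sequence fixed for this triple is suitable too. Put pₘ₊₁ = pₘ⌢(m, n).

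The sequences h_{pₘ}(s) properly extend one another, and s ∈ [h_{pₘ₊₁}(s)] ⊆ gₘ(s). Their union is therefore a stream for s. On it, c changes value infinitely often, which is a contradiction.

Now define

$$q_p(s)=\big(R_p(s),\ 1[s\in V_{h_p(s)}]\big).$$

These are countably many gradings, by Lemma 1. Suppose that σ = h_p(s) is locking for s and that q_p(t) = q_p(s). Then h_p(t) = σ and t ∈ [σ] ∖ V_σ. So σ is locking for t, and Q(t) = c(σ) = Q(s). ∎

**Proof of Theorem A.** Apply Lemma 3 to each Qᵢ, and list all the resulting gradings in one sequence. By Lemma 2, its lexicographic prior satisfies (∗) for every Qᵢ. ∎

Breaking ties preserves (∗), so the prior can also be taken to be a linear order.

**Proof of the Corollary.** (1) Apply Lemma 2 to the indicators of the countably many open sets [σ] and S ∖ cl{s}. Let c solve a question Q, and let σ be locking for s. Since V_σ is open and omits s,

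$$s\in[\sigma]\cap \mathrm{cl}\{s\}\subseteq[\sigma]\setminus V_\sigma\subseteq Q(s).$$

Lemma 2 now gives (∗).

(2) Read data sequences as sequences of indices; the proof of Lemma 3 is unchanged. Let Wₑ be the union of the sets [σ] with σ in the e-th computably enumerable set of finite sequences. Put

$$\rho(s)=\sum_{e\,:\,s\in W_e}3^{-e}.$$

This real number codes the jump of s, as in [5]. For rational q, the set {ρ > q} is the union of the sets ⋂_{e∈F} Wₑ over finite F with Σ_{e∈F} 3⁻ᵉ > q. It is thus effectively open uniformly in q, which is what lower semicomputability means.

Since 3⁻ᵉ > Σ_{j>e} 3⁻ʲ, the function ρ induces the lexicographic prior of the indicators of the Wₑ. For a computable solver, both [σ] and V_σ are among the Wₑ. Taking σ locking for s and applying Lemma 2 gives (∗). ∎

## 4. Sharpness: proof of Theorem B

**Lemma 4.** *If a prior solves Q, then each s has a neighbourhood U such that Q(s) is believed on every information state E with s ∈ E ⊆ U.*

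*Proof.* Otherwise, we can recursively choose information states E₀ ⊇ E₁ ⊇ … that form a neighbourhood base at s and on which Q(s) is not believed. Concatenating nonempty data sequences for them gives a stream for s on which the prior fails. ∎

Note also that believing {s} on E means that s ∈ E and s < t for every other t ∈ E.

### Part 1

Let S be the set of finite and infinite binary sequences. For finite u, v, w, take as observables

- C_u, the set of all extensions of u, including u itself;
- the singleton {v};
- O_w = C_w ∪ {v finite : v is not a proper prefix of w}.

The first two kinds generate the usual compact metrizable topology, and each O_w is open in it. For infinite x, let B_x consist of x and its prefixes, and let Q_x = {B_x, S ∖ B_x}.

*An agent solves all Q_x.* Suppose that the information state E contains an infinite sequence. Then no singleton has been observed, and all observed subscripts are prefixes of that sequence. Let w be the longest of them, or the empty sequence if there is none. Then w ∈ E, and we let the strongest belief be {w}. If E contains no infinite sequence, let the strongest belief be E.

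At a finite state v, eventually E = {v}. At an infinite state y, the agent believes {w} for longer and longer prefixes w of y. These all lie in B_x if x = y, and eventually lie outside B_x otherwise. So every Q_x is solved.

*No prior solves uncountably many.* Suppose one does. By Lemma 4, there are a finite u and an uncountable set X of infinite extensions of u such that, for x ∈ X, the set B_x is believed whenever x ∈ E ⊆ C_u.

Call w a *splitting node* if it is the longest common prefix of two distinct members x, y of X. The set X has two distinct condensation points, so it has two incomparable splitting nodes w and w′.

Let x, y ∈ X split at w. On E = C_u ∩ O_w the prior believes B_x ∩ B_y ∩ E, which equals {w}. Since w′ ∈ E, we get w < w′. By symmetry w′ < w, a contradiction. ∎

### Part 2

Let S consist of the pairs (a, i), where a ⊆ ω₁ is countable and i ∈ a. For j < ω₁, take the observables

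$$P_j=\{(a,i):j\in a\},\qquad N_j=\{(a,i):j\in a,\ j\ne i\}.$$

Each state satisfies only countably many of them. The question asks for the value of i.

*The question is solvable.* Every stream for (a, i) contains Pᵢ. Indeed, for k ∉ a, the state ((a ∖ {i}) ∪ {k}, k) satisfies every observable true at (a, i) except Pᵢ. The stream also contains Nⱼ for each j ∈ a ∖ {i}, because (a, j) satisfies every observable true at (a, i) except Nⱼ.

Let the learner conjecture j for the earliest observed Pⱼ such that Nⱼ has not been observed. Only finitely many candidates precede Pᵢ, and each is eventually eliminated. So the learner converges to i.

*No prior solves it.* Suppose one does. Identify each ordinal with its set of predecessors. For each i and each countable limit ordinal α > i, Lemma 4 gives a finite set F(α, i) of observables true at (α, i) such that the answer i is believed whenever

$$(\alpha,i)\in E\subseteq\bigcap F(\alpha,i).$$

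All subscripts in F(α, i) are below α. For fixed i, Fodor's lemma bounds them by one countable ordinal on a stationary set of α. Hence there is a finite set Fᵢ with F(α, i) = Fᵢ for uncountably many α.

Choose j with ω ≤ j < ω₁ that is not a subscript in any Fᵢ with i < ω. Then choose i < ω that is not a subscript in Fⱼ. Since also Nᵢ ∉ Fᵢ and Nⱼ ∉ Fⱼ, the set Fᵢ ∪ Fⱼ contains neither Nᵢ nor Nⱼ.

Take α and β above j and above all subscripts in Fᵢ ∪ Fⱼ, with F(α, i) = Fᵢ and F(β, j) = Fⱼ. Both (α, i) and (β, j) lie in ⋂(Fᵢ ∪ Fⱼ). On this information state the prior believes both answers i and j, a contradiction. ∎

### Part 3

Let S = (ℤ/3)^ω. Let N(s) consist of s and all t ≠ s such that t(n) = s(n) + 1 at the first coordinate n where they differ. The observables are the cylinders and the sets N(s).

Each N(s) ∖ {s} is a union of cylinders. Hence the sets Nₖ(s) = {t ∈ N(s) : t↾k = s↾k} form a countable neighbourhood base at s.

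Distinct s and t never satisfy both t ∈ N(s) and s ∈ N(t). So for each E there is at most one s with s ∈ E ⊆ N(s). Let the strongest belief be {s} if there is such an s, and E otherwise. This agent identifies every state.

Suppose that a prior does so too. By Lemma 4, each s is the strict minimum of some N_{k(s)}(s). Apply the Baire category theorem in the usual product topology. For some k, the set {s : k(s) = k} is dense in the cylinder of a word w of length at least k. Choose members s₀, s₁, s₂ of this set extending w0, w1, w2 respectively. Then s₀ < s₁ < s₂ < s₀, a contradiction. ∎

## 5. One question: proof of Theorem C

### Part 1

Put S₀ = S. Let S_{β+1} be the set of points of S_β at which the restriction of s ↦ Q(s) to S_β is not locally constant. Take intersections at limit ordinals.

Let o be a counter of a solver c. We show by induction on β that

$$[\sigma]\cap S_\beta\ne\emptyset\ \Longrightarrow\ o(\sigma)\ge\beta.$$

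The zero and limit cases are immediate. Let s ∈ [σ] ∩ S_{β+1}. Extend σ to σ′ with s ∈ [σ′] and c(σ′) = Q(s). There is t ∈ [σ′] ∩ S_β with Q(t) ≠ Q(s). Extend σ′ to σ″ with t ∈ [σ″] and c(σ″) = Q(t). Then o(σ) ≥ o(σ′) > o(σ″) ≥ β.

Consequently, each s has a largest ordinal d(s) with s ∈ S_{d(s)}. Define s ≤ t if and only if d(s) ≥ d(t). This prior satisfies (∗), because s ∉ S_{d(s)+1}. Put

$$o^*(\sigma)=\sup\{d(t):t\in[\sigma]\}.$$

This map is nonincreasing under extension, and it is at most every counter of every solver.

Suppose that the answer A is believed on [σ], with witness s. Then [σ] ∩ S_{d(s)} ⊆ A. As [σ] is open, it misses S_{d(s)+1}, so o\*(σ) = d(s). If a different answer is believed on [στ], with witness t, then t ∉ A. Hence o\*(στ) = d(t) < d(s). So o\* is a counter. ∎

### Part 2

*First we cover S by closed sets D₀, D₁, … on each of which the answer is locally constant.* Fix a metric, with open balls B(s, ε). For each grading q from Lemma 3 and each k ≥ 1, let D(q, k) be the set of s such that

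- B(s, 1/k) ⊆ {q ≥ q(s)}, and
- the q-level of s is contained in one answer.

These countably many sets cover S. Two points of D(q, k) at distance less than 1/k have the same q-value, and hence the same answer.

To see that D(q, k) is closed, let sⱼ → s with sⱼ ∈ D(q, k). Then q(sⱼ) is eventually a constant l. For large j we have s ∈ B(sⱼ, 1/k), so q(s) ≥ l. Openness of {q ≥ q(s)} gives l ≥ q(s). Finally, each point of B(s, 1/k) lies in B(sⱼ, 1/k) for large j. Thus s ∈ D(q, k).

*Next we use the given learner.* Put Cₙ = {m_c ≤ n} and C₋₁ = ∅. Each Cₙ is closed, since its complement is the union of the sets [σ] such that c makes more than n mind changes along σ.

The answer is locally constant on Cₙ ∖ Cₙ₋₁. Indeed, if m_c(s) = n, there is σ with s ∈ [σ] and c(σ) = Q(s) along which c makes n mind changes. Every t ∈ [σ] with Q(t) ≠ Q(s) then has m_c(t) > n.

Define

$$\kappa(s)=\min\{n:s\in C_n\cup D_n\}.$$

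Then κ is a grading and κ ≤ m_c. Its n-th level misses Cₙ₋₁, and is the union of its relatively closed intersections with Cₙ and Dₙ. By the pasting lemma, the answer is locally constant on that level. Together with the openness of {κ ≥ κ(s)}, this gives (∗).

On E, the agent believes exactly what holds throughout the κ-minimal part of E. As long as the minimum of κ on E is unchanged, this part only shrinks, so nothing is retracted. On a stream for s, the minimum is a nondecreasing natural number bounded by κ(s). So there are at most κ(s) retractions. ∎

### Part 3

Take distinct states aₙ, bₙ (n ∈ ℕ) and z. Put

$$T=\{z\}\cup\{b_n:n\in\mathbb N\},\qquad U_k=\{z\}\cup\{a_n,b_n:n\ge k\}.$$

The observables are T, the singletons {bₙ}, and all sets Uₖ ∪ {bₙ}. The question asks for the state.

Let c conjecture aₖ if E = Uₖ, conjecture z if z ∈ E ⊆ T, conjecture bₙ if E = {bₙ}, and output "?" otherwise. Since Uₖ is the least neighbourhood of aₖ, this learner succeeds. On a stream for bₙ, its successive distinct conjectures form a subsequence of a₀, …, aₙ, z, bₙ. So m_c(bₙ) ≤ n + 2.

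By Lemma 4, any successful prior believes {aₖ} on Uₖ. Hence aₖ < z for all k. It also believes {z} on T ∩ Uₙ for some n, so z < bₙ. For this n and every k, it therefore believes {aₖ} on Uₖ ∪ {bₙ}. These observables decrease with k and contain bₙ. So the prior makes arbitrarily many mind changes on streams for bₙ. ∎

## 6. Many questions: proof of Theorem D

Let Wᵢ be the open set on which the i-th law fails, and put Iₙ = {1, …, n}. The *n-pattern* of a state s is {i ∈ Iₙ : s ∈ Wᵢ}.

### Upper bound

Take the lexicographic prior of the indicators of W₁, W₂, …. By Lemma 2, it solves every Qᵢ.

On E, it believes the lexicographically least i-pattern realized in E: any state of E with that pattern is a witness. As E shrinks, this pattern can only increase lexicographically. So there are at most 2ⁱ − 1 retractions on Qᵢ, and

$$\sum_{i=1}^n(2^i-1)=2^{n+1}-n-2.$$

This argument applies to any sequence of open sets in any epistemic space. ∎

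### Lower bound

Fix n and a prior that solves all the Qᵢ. For nonempty E, put ↑E = {t : s ≤ t for some s ∈ E}. These sets are linearly ordered by inclusion.

Write E ≼ F if ↑F ⊆ ↑E. This is a total preorder. Its strict part E ≺ F says that some member of E is strictly more plausible than every member of F. For information states E and F, we have:

- **(a)** If F ⊆ E, then E ≼ F.
- **(b)** If P is believed on E and F ⊆ E ∖ P, then E ≺ F. Indeed, a witness for P is strictly below all of F.
- **(c)** If E ≺ F and P is believed on E, then P is believed on E ∪ F. Use the more plausible of a witness for P and a member of E strictly below F.

Say that E has *type a ⊆ Iₙ* if the agent believes on E that the n-pattern is a. By Lemma 4, applied at the all-false valuation, some information state has type ∅.

**Claim.** *If E has type a and a ⊆ b ⊆ Iₙ, then some F of type b satisfies E ≺ F. This includes the case b = a.*

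*Proof.* Choose s ∈ E with n-pattern a. Since s makes only finitely many atoms true, there is m > n with s ∉ Wₘ. By Lemma 4, there is an information state E′ with s ∈ E′ ⊆ E on which S ∖ Wₘ is believed.

A formula defining E′ mentions finitely many atoms. Modify s by making one unmentioned atom pᵢⱼ true for each i ∈ (b ∖ a) ∪ {m}. This gives a state t ∈ E′ ∩ Wₘ with n-pattern b. By Lemma 4 at t, some information state F ⊆ E′ ∩ Wₘ has type b. By (a) and (b), E ≼ E′ ≺ F. ∎

We now choose an information state E_b of each type b. Start with b = ∅, and treat the other subsets of Iₙ in an order extending inclusion. To choose E_b, apply the Claim to a ≼-greatest E_a with a ⊊ b. Then apply the Claim repeatedly with equal types, until the result is ≼-equivalent to none of the finitely many sets already chosen.

The sets E_b are pairwise inequivalent, and a ⊊ b implies E_a ≺ E_b. Put N = 2ⁿ and sort them as

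$$E_{a_1}\prec E_{a_2}\prec\dots\prec E_{a_N}.$$

Then a₁ = ∅, a_N = Iₙ, and aₖ₊₁ ⊈ aₖ for all k < N.

Present the decreasing sequence of observables

$$O_k=E_{a_k}\cup\dots\cup E_{a_N}\qquad(k=1,\dots,N).$$

By (c), the agent believes the pattern aₖ after Oₖ.

Each of the N − 1 steps adds at least one element to the pattern. Overall, additions exceed deletions by n. Each addition or deletion is a mind change on one of Q₁, …, Qₙ. The total is therefore at least

$$(N-1)+(N-1-n)=2^{n+1}-n-2.\qquad∎$$

### Agents without a prior

For an information state E, put K(E) = {i : E ⊆ Wᵢ}. For m ∈ ℕ ∪ {∞}, put

$$D_m(E)=E\setminus\bigcup\{W_i: i\le m,\ i\notin K(E)\}.$$

If Dₘ(E) is nonempty, it decides every Qᵢ with i ≤ m. On a stream for s, the set K(E) grows and eventually equals the finite set {i : s ∈ Wᵢ}. From then on, s ∈ Dₘ(E) for all m. Hence both of the following agents solve every Qᵢ. Both accept their data.

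*First agent.* Its strongest belief is D_∞(E) if this set is nonempty, and E otherwise. It believes Wᵢ exactly when i ∈ K(E), so it never gives up that belief. It therefore makes at most one mind change on each question.

*Second agent.* Its filter is generated by the nonempty members of the decreasing sequence D₀(E) = E, D₁(E), D₂(E), …. Fix n, and let μ(E) be the largest m ≤ n with Dₘ(E) ≠ ∅. The believed answers to Q₁, …, Qₙ are exactly those entailed by D_{μ(E)}(E).

While the pair (K(E) ∩ Iₙ, μ(E)) is constant, the set D_{μ(E)}(E) only shrinks, so none of these answers is retracted. The first coordinate of the pair changes at most n times. While it is constant, μ is nonincreasing. So the pair changes at most (n+1)² − 1 times. Each change costs at most n retractions, which gives the bound n²(n+2). ∎
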